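# The Lefschetz formula for twisted Hecke operators and twisted fundamental series characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Lefschetz formula and the stable character formula of Goresky, Kottwitz and MacPherson from connected groups to all twisted reductive groups. We identify the character attached to the middle weight profiles, with no hypothesis on the rank of the group or on the coefficients. Up to an explicit sign, it is the twisted character of the fundamental series packet. We deduce a twisted form of Arthur's $L^2$-Lefschetz formula, valid for arbitrary Hecke operators, which applies in particular to twisted $GL_n$.

## 1. Introduction

Goresky, Kottwitz and MacPherson [GKM] attach a virtual character $\Theta_\nu$ to a connected reductive group $G$, an algebraic representation $E$ and a weight profile $\nu$. They compute its values (Theorem 5.1) and use it to express the Lefschetz numbers of Hecke operators on weighted cohomology (Theorem 7.14.B). For the middle profile they identify $\Theta_\nu$ in two cases:

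- It is a stable discrete series character if $G(\mathbb R)$ has discrete series (Theorem 5.2).
- It is zero if there are no discrete series and $E$ satisfies a genericity condition (Theorem 5.3).

With Nair's comparison theorem [N], this recovers Arthur's $L^2$-Lefschetz formula [A]. The underlying combinatorics has been extended to Coxeter groups in [EMR].

For Hecke operators composed with an automorphism of $G$, the best results we know are the following.

- Weselmann [W] proved a twisted topological trace formula for ordinary cohomology.
- Twisted forms of Arthur's formula were proved by Morel [M, Ch. 8] for base change of unitary groups, and by Xiang [X] for Weil restrictions of groups anisotropic at infinity.
- For general groups there are simple twisted trace formulas, which restrict the test function at finite places; see for example [BSp].
- Bouaziz [B] and Ducloux [D] express twisted tempered characters through Fourier transforms of coadjoint orbits.

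This paper proves the four theorems of [GKM] just quoted for every twisted reductive group (Theorems A, B and C). Theorem B replaces Theorems 5.2 and 5.3 by one identity that needs the hypotheses of neither. Theorem D is the resulting twisted form of Arthur's formula. The proof of Theorem A does not use the Goresky–MacPherson fixed point formula. It uses the classical Lefschetz theorem on a closed manifold.

## 2. Statements

### 2.1. Twisted groups

Let $F=\mathbb Q$ or $\mathbb R$. Let $G^+$ be a linear algebraic $F$-group with reductive identity component $G$. Suppose that $G^+$ is generated by a component $\tilde G$ with $\tilde G(F)\neq\emptyset$. The basic example is $\tilde G=G\rtimes\theta$, with $\theta$ of finite order. In general $\theta$ denotes the action of the twisted component on objects such as the Dynkin diagram.

Let $E$ be a complex algebraic representation of $G^+$ that is irreducible under $G$. For $\gamma\in\tilde G$, let $G^\gamma$ be its centralizer in $G$, and put $G_\gamma=(G^\gamma)^0$. A semisimple $\gamma$ is *regular* if $G_\gamma$ is a torus.

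We use the language of [LW, Ch. 2]. A *parabolic subspace* $\tilde P$ is the normalizer in $\tilde G$, assumed nonempty, of a parabolic $F$-subgroup $P$. A *Levi subspace* $\tilde M$ is the normalizer in $\tilde P$ of a Levi factor $M$.

Let $A_M$ be the maximal $F$-split central torus of $M$, and put $A_{\tilde M}=(A_M^\theta)^0$. Their real Lie algebras are $\mathfrak a_M$ and $\mathfrak a_{\tilde M}$, of dimensions $a_M$ and $a_{\tilde M}$.

The facets of the root arrangement in $\mathfrak a_{\tilde M}$ correspond to the set $\mathcal F(\tilde M)$ of parabolic subspaces containing $\tilde M$. The chambers correspond to a subset $\mathcal P(\tilde M)$. For $\tilde Q\in\mathcal F(\tilde M)$, the symbol $\tilde L$ always denotes its Levi subspace containing $\tilde M$.

For $\tilde P\in\mathcal P(\tilde M)$, let $\Delta_{\tilde P}$ be the set of simple roots of $A_{\tilde M}$ in the nilradical $\mathfrak n_P$. Let $(t_\alpha)$ be the dual basis of $\mathfrak a_{\tilde M}/\mathfrak a_{\tilde G}$. Put
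$$\delta_P(\gamma)=|\det(\gamma;\mathfrak n_P)|,\quad D^L_M(\gamma)=\det(1-\gamma;\mathfrak l/\mathfrak m),\quad D^G(\gamma)=\det(1-\gamma;\mathfrak g/\mathfrak g_\gamma).$$

### 2.2. The characters $\Theta_\nu$

Take $F=\mathbb R$. Fix a minimal parabolic subgroup, with split component $\mathfrak a_0$ and half-sum of roots $\rho_0$. Let $\lambda_0$ be the differential of the character $\omega=|\det E|^{1/\dim E}$.

A *profile* is a $\theta$-invariant $\nu\in\mathfrak a_0^*$ that agrees with $\lambda_0$ on $\mathfrak a_G$. By conjugation and restriction it gives $\nu_P\in\mathfrak a_M^*$ for every $P$. The two *middle profiles* are
$$\nu^+=\lambda_0-\rho_0,\qquad \nu^-=\lambda_0-\rho_0+\epsilon\rho_0\quad(\epsilon>0\text{ small}).$$
The first is the profile $\nu_m$ of [GKM].

Let $E_P=\sum_i(-1)^iH^i(\mathfrak n_P,E)$. Let $E_P^\nu$ be its part whose $A_M$-weights are $\geq\nu_P$ on the chamber of $P$. Define a virtual character on $\tilde G(\mathbb R)$ by
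$$\Theta_\nu=\sum_{\tilde P\text{ standard}}(-1)^{a_{\tilde M}-a_{\tilde G}}\;i_{\tilde P}(\delta_P^{1/2}\otimes E_P^\nu),$$
where $i_{\tilde P}$ is normalized induction. For $\tilde G=G$ this is the contragredient of the character in [GKM], because our Hecke operators will act on the left.

For $\mu\in\mathfrak a_{\tilde M}^*$, let $E_{P,\mu}$ be the $\mu$-weight space of $E_P$, and put
$$I_P(\mu)=\{\alpha\in\Delta_{\tilde P}:\langle\mu-\nu_P,t_\alpha\rangle\geq0\}.$$
Only $\theta$-fixed weights of $A_M$ contribute to traces on $\tilde M$. Hence, for $\gamma\in\tilde M(\mathbb R)$,
$$\operatorname{tr}(\gamma;E_P^\nu)=\sum_{\mu:\ I_P(\mu)=\Delta_{\tilde P}}\operatorname{tr}(\gamma;E_{P,\mu}).\tag{1}$$
Define a continuous function on $\tilde M(\mathbb R)$ by
$$\Phi_{\tilde M}(\gamma,\Theta_\nu)=\sum_{\tilde Q\in\mathcal F(\tilde M)}(-1)^{a_{\tilde L}-a_{\tilde G}}\,|D^L_M(\gamma)|^{1/2}\,\delta_Q^{1/2}(\gamma)\operatorname{tr}(\gamma;E_Q^\nu).\tag{2}$$
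We show in §3 that it equals $|D^G_M|^{1/2}\Theta_\nu$ at the regular $\gamma$ for which $G_\gamma/A_{\tilde M}$ is anisotropic.

### 2.3. The fundamental series

Let $K^+$ be a maximal compact subgroup of $G^+(\mathbb R)$. Put $K=K^+\cap G(\mathbb R)$ and $\tilde K=K^+\cap\tilde G(\mathbb R)$, and let $\tau$ be the Cartan involution. Call $E$ *pure* if $E\circ\tau\cong E$ as $[\mathfrak g,\mathfrak g]$-modules. Put
$$q=q(G)=\tfrac12\bigl(\dim G(\mathbb R)/K-\operatorname{rk}G+\operatorname{rk}K\bigr).$$

The automorphisms $\theta$ and $\tau$ act on the absolute Dynkin diagram and commute there. Put
$$d=\#\{\theta\text{-orbits}\}-\#\{\langle\theta,\tau\rangle\text{-orbits}\}.$$
Thus $d$ is the dimension of the subspace $\{\theta=1,\ \tau=-1\}$ of the abstract Cartan algebra of $[\mathfrak g,\mathfrak g]$.

Let $\mathcal B$ be the complex flag variety, and let $\mathfrak u_B$ be the nilradical of $B\in\mathcal B$. Let $\mathcal L$ be the $G^+$-equivariant line bundle with fibres $E/\mathfrak u_BE$, so that $H^0(\mathcal B,\mathcal L)=E$. The components $Z_j$ of $Z=\mathcal B^\tau$ are the closed $K^0_{\mathbb C}$-orbits, and all have codimension $q$. Using algebraic local cohomology, put
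$$\Pi_E=H^q_Z(\mathcal B,\mathcal L)=\bigoplus_j\pi_j,\qquad \pi_j=H^q_{Z_j}(\mathcal B,\mathcal L),$$
if $E$ is pure. Put $\Pi_E=0$ otherwise. This is a $(\mathfrak g,K^+)$-module, so its twisted character $\Theta_{\Pi_E}$ involves no choice of intertwining operators.

We use the following standard result on connected groups ([HMSW], [VZ], [BW, III.5]).

**(T)** *We have $H^i_{Z_j}(\mathcal B,\mathcal L)=0$ for $i\ne q$. If $E$ is pure, the $\omega^{-1}\pi_j$ are pairwise inequivalent, and they are exactly the irreducible tempered $(\mathfrak g,K^0)$-modules with the infinitesimal character of $\omega^{-1}E$. If $E$ is not pure, there are no such modules.*

Thus $\Pi_E|_{G(\mathbb R)}$ is the sum of the fundamental series packet attached to $E$. When discrete series exist, this is the discrete series packet.

### 2.4. The theorems

For the global statements take $F=\mathbb Q$. A profile of $G_{\mathbb R}$ restricts to a weight profile in the sense of [GKM]. Every $\theta$-invariant weight profile arises in this way, by extending it and averaging over $\theta$.

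Put $X=G(\mathbb R)/KA_G(\mathbb R)^0$ and $\mathcal G=G^+(\mathbb Q)G(\mathbb A_f)$. For neat compact open $U\subset G(\mathbb A_f)$, put
$$S_U=G(\mathbb Q)\backslash(G(\mathbb A_f)/U\times X)=G^+(\mathbb Q)\backslash(\mathcal G/U\times X).$$
The weighted cohomology complex of [GHM] is canonical. Hence the limit $W^\nu H^i$ over $U$ of the weighted cohomology groups with coefficients in $E$ is an admissible $\mathcal G$-module. For $f\in C_c^\infty(\tilde G(\mathbb A_f))$, put
$$L_\nu(f)=\sum_i(-1)^i\operatorname{tr}(f;W^\nu H^i).$$

For a connected reductive $\mathbb Q$-group $I$, let $\chi(I)$ be $\operatorname{vol}(U_I)$ times the compactly supported Euler characteristic of its space $S_{U_I}$. This number is independent of $U_I$ and is given by Harder's formula [GKM, 7.10]. It vanishes unless $I/A_I$ has an $\mathbb R$-anisotropic maximal torus.

Let $\tilde M$ be a rational Levi subspace and let $\gamma\in\tilde M(\mathbb Q)$ be semisimple. Call $(\tilde M,\gamma)$ an *elliptic pair* if $M_\gamma/A_{\tilde M}$ has an $\mathbb R$-anisotropic maximal torus. Let $\iota(\tilde M,\gamma)$ be the index of $M_\gamma(\mathbb Q)$ in the stabilizer of the pair in $G(\mathbb Q)$.

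Let $f_{\tilde M}$ be the normalized constant term of $f$, and let $O_\gamma(f_{\tilde M})$ be its orbital integral over $M_\gamma(\mathbb A_f)\backslash M(\mathbb A_f)$. The same Haar measure is used here and in $\chi(M_\gamma)$.

**Theorem A.** *For every $\tilde G$, $E$, $\nu$ and $f$,*
$$L_\nu(f)=\sum_{(\tilde M,\gamma)}(-1)^{a_{\tilde M}-a_{\tilde G}}\,\frac{\chi(M_\gamma)}{\iota(\tilde M,\gamma)}\,O_\gamma(f_{\tilde M})\,\Phi_{\tilde M}(\gamma,\Theta_\nu).$$
*The sum runs over the $G(\mathbb Q)$-classes of elliptic pairs and has finitely many nonzero terms.*

**Theorem B.** *For every $\tilde G$ over $\mathbb R$ and every $E$,*
$$\Theta_{\nu^-}=(-1)^q\,\Theta_{\Pi_E},\qquad\Theta_{\nu^+}=(-1)^{q+d}\,\Theta_{\Pi_E}\qquad\text{on }\tilde G(\mathbb R).$$

Consequently $L_{\nu^+}=(-1)^dL_{\nu^-}$, and both vanish if $E$ is not pure.

For $\tilde G=G$ we get a sharp form of [GKM, Theorem 5.3]: $\Theta_{\nu_m}=0$ if and only if $E$ is not pure. For example, $\operatorname{Sym}^2\mathbb C^4$ is not pure for $SL_4(\mathbb R)$, but its infinitesimal character $(3,0,-1,-2)$ violates the hypothesis of that theorem.

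Extend $E\mapsto\Theta_{\Pi_E}$ additively to virtual representations. An irreducible $G^+$-module that is reducible under $G$ has all twisted traces zero, and is assigned $0$. Using the Killing form, put
$$J_P(\mu)=\{\alpha\in\Delta_{\tilde P}:(\mu+\rho_P-\lambda_0,\alpha)\le0\}.$$

**Theorem C.** *Let $F=\mathbb R$ and let $\nu$ be any profile.*

*(i) Let $\gamma=\gamma_ce^x\in\tilde M(\mathbb R)$, with $x\in\mathfrak a_{\tilde M}$ and $\gamma_c$ in a compact subgroup. Let $C$ be a chamber whose closure contains $x$, and put $I_P(C)=\{\alpha\in\Delta_{\tilde P}:\alpha<0\text{ on }C\}$. Then*
$$\Phi_{\tilde M}(\gamma,\Theta_\nu)=\sum_{\tilde P\in\mathcal P(\tilde M)}(-1)^{|I_P(C)|}\,\delta_P^{1/2}(\gamma)\sum_{\mu:\ I_P(\mu)=I_P(C)}\operatorname{tr}(\gamma;E_{P,\mu}).$$

*(ii) In terms of twisted standard characters,*
$$\Theta_\nu=\sum_{\tilde P\text{ standard}}\ \sum_{\mu:\ I_P(\mu)=J_P(\mu)}(-1)^{|J_P(\mu)|+q(M)}\,i_{\tilde P}(\delta_P^{1/2}\otimes\Pi_{E_{P,\mu}}).$$

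Theorems B and C(i) give a closed formula for $\Theta_{\Pi_E}$ at every regular element.

For very positive $\nu$, part (ii) is a twisted form of Zuckerman's formula [Z] for the character of $E$. When $\tilde G=G$, Theorem B could also be obtained by inverting Zuckerman's formula, as [GKM] remark for their Theorem 5.2. Our proof does not use that formula.

For the last theorem take $F=\mathbb Q$, and let $P=MN$ be any parabolic subgroup of $G$. Let $\mathcal A_P$ be the part, with the infinitesimal character of $E^*$, of the representation induced from the square-integrable automorphic forms on $M(\mathbb Q)A_M(\mathbb R)^0\backslash M(\mathbb A)$.

Let $W(M)$ and $\tilde W(M)$ be the normalizers of $M$ in $G(\mathbb Q)$ and $\tilde G(\mathbb Q)$, modulo $M(\mathbb Q)$. Call $w\in\tilde W(M)$ *regular* if it fixes no nonzero vector of $\mathfrak a_M/\mathfrak a_G$.

For $g\in\tilde G(\mathbb A)$, let $R_w(g)$ be the map $\phi\mapsto\phi(w^{-1}\,\cdot\,g)$, followed by the standard intertwining operator $\mathcal A_{wPw^{-1}}\to\mathcal A_P$. Write $H(V)=H^*(\mathfrak g/\mathfrak a_G,K;V\otimes E)$. Using any element of $\tilde K$ at the real place, $R_w(f)$ acts on $H(\mathcal A_P)$. Let $\operatorname{Lef}$ denote the alternating trace.

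**Theorem D.** *Suppose that $d=0$, that the centre of $G$ has the same split rank over $\mathbb Q$ and $\mathbb R$, and that $A_G$ acts trivially on $E$. Then for every $f$,*
$$\sum_{M/\sim}\frac1{|W(M)|}\sum_{w\in\tilde W(M)_{\rm reg}}\frac{\operatorname{Lef}(R_w(f);H(\mathcal A_P))}{|\det(1-w;\mathfrak a_M/\mathfrak a_G)|}$$
*equals the right side of Theorem A with $\Theta_\nu=(-1)^q\Theta_{\Pi_E}$.*

Up to normalization, the displayed sum is the discrete part of the twisted trace formula [LW], evaluated on $f$ times a Lefschetz function at infinity. The hypotheses hold, for instance, for $GL_n/\mathbb Q$ with $\theta(g)={}^tg^{-1}$ and every $E$.

## 3. Proof of Theorem C(i)

In §§3–4 we take $F=\mathbb R$. By [B], characters of $G^+(\mathbb R)$ are locally integrable functions, analytic on the regular set.

Let $\gamma$ be regular and put $S=G_\gamma$. The *Levi subspace of $\gamma$* is the centralizer $\tilde M$ of $A_S$ in $\tilde G$. It satisfies $A_{\tilde M}=A_S$, and $\gamma$ has the form required in C(i). The parabolic subspaces containing $\gamma$ are those of $\mathcal F(\tilde M)$. The formula for induced characters [B] reads
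$$\bigl(|D^G|^{1/2}\,i_{\tilde P}\sigma\bigr)(\gamma)=\sum_{\tilde Q\in\mathcal F(\tilde M),\ \tilde Q\sim\tilde P}\bigl(|D^L|^{1/2}\sigma^Q\bigr)(\gamma),\tag{3}$$
where $\sigma^Q$ is $\sigma$ transported to $\tilde L$. Therefore $|D^G_M(\gamma)|^{1/2}\Theta_\nu(\gamma)$ is given by (2), as claimed.

Now let $\gamma$ and $C$ be as in C(i). We follow the idea of [GKM, §5]. Given $\tilde Q\in\mathcal F(\tilde M)$, there is a unique $\tilde P\in\mathcal P(\tilde M)$ contained in $\tilde Q$ such that the roots in $\mathfrak v=\mathfrak n_P\cap\mathfrak l$ are positive on $C$. Let $J\subset\Delta_{\tilde P}$ be the set of simple roots occurring in $\mathfrak n_Q$. Then $\tilde Q\mapsto(\tilde P,J)$ is a bijection onto the pairs with $J\supset I_P(C)$.

Since $\mathfrak l/\mathfrak m\cong\mathfrak v\oplus\mathfrak v^*$,
$$|D^L_M(\gamma)|^{1/2}\delta_Q^{1/2}(\gamma)=\delta_P^{1/2}(\gamma)\,|\det(1-\gamma^{-1};\mathfrak v)|.\tag{4}$$
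The eigenvalues of $\gamma^{-1}$ on the real vector space $\mathfrak v$ have modulus at most $1$. So the last determinant is nonnegative.

As virtual modules, $E_P=E_Q\otimes\sum_i(-1)^i\Lambda^i\mathfrak v^*$, and $A_{\tilde L}$ acts trivially on $\mathfrak v$. By (1), the term of $\tilde Q$ in (2) is therefore
$$(-1)^{|J|}\delta_P^{1/2}(\gamma)\sum_{\mu:\ J\subset I_P(\mu)}\operatorname{tr}(\gamma;E_{P,\mu}).$$
The sum of $(-1)^{|J|}$ over $I_P(C)\subset J\subset I_P(\mu)$ vanishes unless the two bounds are equal. This proves C(i). ∎

## 4. Proofs of Theorems B and C(ii)

We twist all representations by $\omega^{-1}$, so that $\lambda_0=0$. This does not change characters on $\tilde K$.

The plan is to show that $\Theta_{\nu^\pm}$ is a combination of tempered characters, that such combinations are determined by their values on $\tilde K$, and then to compute these values.

### 4.1. Temperedness

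**Lemma 1.** *Let $\gamma$ be regular, $S=G_\gamma$ and $x\in\mathfrak a_S$. Let $\phi\in C_c^\infty(S(\mathbb R))$ be supported where $\gamma s$ is regular. For large $t$ put*
$$\ell_t(\Theta)=\int\phi(s)\,\bigl(|D^G|^{1/2}\Theta\bigr)(\gamma se^{tx})\,ds.$$
*If $\Theta$ is the character of an irreducible tempered representation $\pi$ of $G^+(\mathbb R)$, then $\ell_t(\Theta)=O(t^r)$ for some $r$.*

*Proof.* Let $M$ be the centralizer of $x$. Choose $P=MN$ so that $x$ is positive on $\mathfrak n_P$, and put $a=e^{tx}$. For $\bar n\in\bar N(\mathbb R)$, $n\in N(\mathbb R)$ and $m\in M(\mathbb R)$, define
$$\psi_t(\bar n,n,m,s)=\bar n\,n\,m\gamma sm^{-1}\,(a\bar n^{-1}a^{-1}).$$
Then $\psi_t\cdot a=\bar n\,(n\,m\gamma sam^{-1})\,\bar n^{-1}$. For large $t$ this is conjugate to $\gamma sa$, because $\gamma sa$ has no eigenvalue $1$ on $\mathfrak n_P$.

As $t\to\infty$, the maps $\psi_t$ converge smoothly on compact sets to $\bar n\,n\,m\gamma sm^{-1}$. This limit is a submersion into $\tilde G(\mathbb R)$ wherever $\gamma s$ is regular. By (4), the function $|D^G(\gamma sa)|^{1/2}\delta_P(a)^{-1/2}$ of $s$ also converges smoothly.

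Multiply that function by $\phi(s)\,ds$ and by a fixed smooth compactly supported probability density in $(\bar n,n,m)$. Push the result forward by $\psi_t$. For large $t$ we obtain a bounded family $h_t$ in $C_c^\infty(\tilde G(\mathbb R))$ with
$$\ell_t(\Theta)=\delta_P(a)^{1/2}\operatorname{tr}\bigl(\pi(h_t)\pi(a)\bigr).$$

Choose an orthonormal basis $(e_i)$ of $\pi$, with each $e_i$ in an irreducible $K$-module of dimension $d_i$. By [CHH],
$$|\langle\pi(a)e_i,e_j\rangle|\le(d_id_j)^{1/2}\,\Xi(a),$$
where $\Xi$ is Harish-Chandra's function. The sum $\sum_{i,j}(d_id_j)^{1/2}|\langle\pi(h)e_j,e_i\rangle|$ is a continuous seminorm in $h$, as one sees by applying powers of the Casimir operator of $K$ on both sides. Finally, $\Xi(a)=O(\delta_P(a)^{-1/2}t^r)$. ∎

**Lemma 2.** *Let $\Psi$ be a finite linear combination of characters on $\tilde G(\mathbb R)$ with the infinitesimal character of $E$. If $|D^G|^{1/2}\Psi$ is bounded, then $\Psi$ is a linear combination of tempered characters with that infinitesimal character.*

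*Proof.* An irreducible representation of $G^+(\mathbb R)$ with nonzero character on $\tilde G(\mathbb R)$ stays irreducible on $G(\mathbb R)$, by Clifford theory. Its Langlands data $(P,\sigma,\mu)$ are $\theta$-stable, by uniqueness. Since $G^+/G$ is cyclic, $\sigma$ extends to a tempered representation of the group generated by $\tilde M(\mathbb R)$.

The Langlands quotient of $i_{\tilde P}(\sigma\otimes e^\mu)$ then has the given twisted character, up to a nonzero scalar. The other constituents have smaller Langlands exponents [BW, IV.4.11–4.13]. There are finitely many irreducible representations with our infinitesimal character. By induction we can therefore write
$$\Psi=\sum_\mu i_{\tilde P_\mu}(\sigma_\mu\otimes e^\mu).$$
Here $\mu$ runs over finitely many dominant $\theta$-fixed forms vanishing on $\mathfrak a_G$. The standard parabolic $P_\mu$ is the one defined by $\mu$, and $\sigma_\mu$ is a combination of tempered characters on $\tilde M_\mu(\mathbb R)$.

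Suppose that $\sigma_\mu\ne0$ for some $\mu\ne0$, and take such a $\mu$ of maximal length. Let $x\in\mathfrak a_{\tilde M_\mu}$ correspond to $\mu$ under the Killing form. Choose $\gamma\in\tilde M_\mu(\mathbb R)$, regular in $\tilde G$, with $\sigma_\mu(\gamma)\ne0$.

Expand $\ell_t(\Psi)$ by (3). By Lemma 1 applied to $\tilde L$, the term of $(\mu',\tilde Q)$ is $O(t^re^{t\langle\mu'^Q,x\rangle})$. By Cauchy–Schwarz, $\langle\mu'^Q,x\rangle<|\mu|^2$ unless $\mu'^Q=\mu$. That equality forces $\mu'=\mu$ and $Q=P_\mu$, since $Q$ is the parabolic defined by $\mu'^Q$.

The element $e^{tx}$ acts trivially in the constituents of $\sigma_\mu$, because they are unitary and have real infinitesimal character. So the remaining term is $ce^{t|\mu|^2}$, and $c\neq0$ if $\phi\geq0$ is nonzero and supported near $1$. This contradicts the boundedness of $\ell_t(\Psi)$. ∎

### 4.2. Values on $\tilde K$

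Let $\gamma$ be regular. The centralizer $T$ of $G_\gamma$ is a maximal torus, and $\gamma$ has no eigenvalue $1$ on $\mathfrak g/\mathfrak t$. Every $B\in\mathcal B^\gamma$ contains $T$. The Atiyah–Bott formula gives
$$\operatorname{tr}(\gamma;E)=\sum_{B\in\mathcal B^\gamma}c_B(\gamma),\qquad c_B(\gamma):=\frac{\operatorname{tr}(\gamma;\mathcal L_B)}{\det(1-\gamma;\mathfrak u_B)}.\tag{5}$$
Let $\Lambda_B$ be the weight of $\mathfrak t$ on $\mathcal L_B$, minus $\rho_B$. The $\Lambda_B$ lie in one Weyl orbit, and $\Lambda_B$ is strictly antidominant for $B$. We will use the identity
$$\det(1-\gamma;V)=\det(-\gamma;V)\det(1-\gamma;V^*).\tag{6}$$

**Lemma 3.** *If $k\in\tilde K$ is regular and $kZ_j=Z_j$, then*
$$\Theta_{\pi_j}(k)=(-1)^q\sum_{B\in Z_j^k}c_B(k).$$

*Proof.* We view $\pi_j$ as a representation of the group generated by $G(\mathbb R)^0$ and $k$. Let $K_1$ be the group generated by $K^0$ and $k$.

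On the regular part of $kK^0$, the distribution character of $\pi_j|_{K_1}$ is the function $\Theta_{\pi_j}$. Indeed, let $\phi$ be a smooth density compactly supported there, and let $h_n$ be an approximate identity on $G(\mathbb R)^0$. Since $\pi_j(\phi)$ is of trace class,
$$\operatorname{tr}\pi_j(\phi)=\lim_n\operatorname{tr}\pi_j(\phi*h_n)=\int\Theta_{\pi_j}\,\phi.$$

Let $\mathcal N$ be the normal bundle of $Z_j$. The filtration of the local cohomology sheaf by order of pole has quotients
$$\mathcal V_n=\mathcal L\otimes\det\mathcal N\otimes\operatorname{Sym}^n\mathcal N.$$
The weights of $\mathcal N_B$ are negative on $\rho_B^\vee\in\mathfrak k_{\mathbb C}$. By Bott's theorem, the highest weights occurring in $H^*(Z_j,\mathcal V_n)$ therefore have norm at least $cn-c'$, with $c>0$. The dimensions of these spaces grow polynomially. So $\sum_n\chi(Z_j,\mathcal V_n)$ converges absolutely as a distribution on $K_1$. By the vanishing in (T), its sum is the character of $\pi_j|_{K_1}$.

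For $0<u<1$, the Atiyah–Bott formula gives
$$\sum_nu^n\operatorname{tr}\bigl(k;\chi(Z_j,\mathcal V_n)\bigr)=\sum_{B\in Z_j^k}\frac{\operatorname{tr}(k;\mathcal L_B)\det(k;\mathcal N_B)}{\det(1-k;T_B^*Z_j)\,\det(1-uk;\mathcal N_B)}.$$
As $u\to1$, the right side converges locally uniformly on the regular set. By (6), its limit is the stated sum. ∎

**Lemma 4.** *Let $\Psi$ be a combination of tempered characters on $\tilde G(\mathbb R)$ with the infinitesimal character of $E$. If $\Psi$ vanishes at all regular elements of $\tilde K$, then $\Psi=0$.*

*Proof.* Fix a component $k_0G(\mathbb R)^0$ with $k_0\in\tilde K$. Decompose each representation into isotypic parts under $G(\mathbb R)^0$. By (T), on this component $\Psi=\sum m_j\Theta_{\pi_j}$, with constants $m_j$ and with $j$ running over the indices such that $k_0Z_j=Z_j$.

Fix such a $j$ and a point $B\in Z_j$. As $K^0$ is transitive on $Z_j$, some $k\in k_0K^0$ fixes $B$. It normalizes the maximal torus $T=B\cap\bar B$. The cocharacter $2\rho_B^\vee$ is fixed by $\tau$ and by $k$. Hence $k_z=k\cdot2\rho_B^\vee(z)$ lies in $k_0K^0$ for $|z|=1$.

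For all but finitely many $z$ the element $k_z$ is regular, and its fixed points are the $k$-stable $B'\supset T$. By (6), the function $\det(1-k_z;\mathfrak u_B)\,c_{B'}(k_z)$ is a nonzero constant times
$$z^{\langle\Lambda_{B'}+\rho_B,\,2\rho_B^\vee\rangle}.$$
This exponent is strictly smallest for $B'=B$. Lemma 3 now gives $m_j=0$. ∎

### 4.3. Proof of Theorem B

Let $\nu=\nu^\pm$. By Kostant's theorem, $\Theta_\nu$ has the infinitesimal character of $E$.

In C(i), the term of $(\tilde P,\mu)$ is a bounded function of $\gamma_c$ times $e^{\langle\mu+\rho_P,x\rangle}$. Write $\mu+\rho_P=\sum b_\alpha\alpha$. Then
$$I_P(\mu)=\{\alpha:b_\alpha\ge0\}\ \text{ for }\nu^+,\qquad I_P(\mu)=\{\alpha:b_\alpha>0\}\ \text{ for }\nu^-.\tag{7}$$
In both cases $I_P(\mu)=I_P(C)$ implies $b_\alpha\alpha(x)\le0$ for all $\alpha$. Since $D^M(\gamma)$ is also bounded, $|D^G|^{1/2}\Theta_\nu$ is bounded. By Lemmas 2 and 4, it suffices to prove Theorem B at a regular $k\in\tilde K$.

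Let $\tilde M$ be the Levi subspace of $k$, and let $T$ be the centralizer of $G_k$. Then $T$ is $\tau$-stable and $\mathfrak a_{\tilde M}=\mathfrak a_T^k$. For $x\in\mathfrak a_{\tilde M}$ put
$$\gamma=ke^x,\qquad \varphi(x)=\Phi_{\tilde M}(\gamma,\Theta_\nu).$$
The element $\gamma$ has no positive real eigenvalue on $\mathfrak g/\mathfrak m$. So the determinants on the right of (4) are positive for all $x$. By (2), $\varphi$ is a finite linear combination of real exponentials on the whole of $\mathfrak a_{\tilde M}$. Being bounded, it is constant.

Hence $\varphi(0)$ is the coefficient of the exponent $0$ in C(i), for any chamber $C$. By (7), only one $\tilde P$ contributes to this coefficient:

- for $\nu^-$, the one with chamber $C$, with sign $\eta=1$;
- for $\nu^+$, the one with chamber $-C$, with sign $\eta=(-1)^{a_{\tilde M}-a_{\tilde G}}$.

So $\eta\varphi(0)$ is the coefficient of the exponent $0$ in
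$$\delta_P^{1/2}(\gamma)\operatorname{tr}(\gamma;E_P)=\sum_{B\in\mathcal B^k}\delta_P^{1/2}(\gamma)\det(1-\gamma^{-1};\mathfrak n_P)\,c_B(\gamma),$$
where we used (5). By (6),
$$\frac{\det(1-\gamma^{-1};\mathfrak n_P)}{\det(1-\gamma;\mathfrak u_B)}=\det(-\gamma;\mathfrak n_P\cap\mathfrak u_B)^{-1}\det(1-k;\mathfrak m\cap\mathfrak u_B)^{-1}.$$
Thus the term of $B$ is a multiple of $e^{\Lambda_B(x)}$. Its value at $x=0$ is $|D^G_M(k)|^{1/2}c_B(k)$.

Since $k$ fixes $\Lambda_B$, this form vanishes on $\mathfrak a_T^k$ if and only if it vanishes on $\mathfrak a_T$. That means $\tau\Lambda_B=\Lambda_B$. As $\Lambda_B$ is regular, this holds exactly when $E$ is pure and $B\in Z$. If such a $B$ exists, then $k$ and $\tau$ both preserve $(B,T)$, so $a_{\tilde M}-a_{\tilde G}=d$.

We conclude that $\Theta_{\nu^\pm}(k)=0$ if $E$ is not pure, and that otherwise
$$\Theta_{\nu^-}(k)=(-1)^d\,\Theta_{\nu^+}(k)=\sum_{B\in Z^k}c_B(k).$$
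By Lemma 3 the last sum is $(-1)^q\Theta_{\Pi_E}(k)$. ∎

### 4.4. Proof of Theorem C(ii)

Let $\tilde R\subset\tilde P\subset\tilde Q$ be standard. We write $\mathfrak a_{\tilde P}$ and $a_{\tilde P}$ for $\mathfrak a_{\tilde M}$ and $a_{\tilde M}$, and similarly for $\tilde R$ and $\tilde Q$. For $\xi\in\mathfrak a_{\tilde R}^*$ define two indicator functions:

- $\hat u_R^P(\xi)=1$ if the component of $\xi$ orthogonal to $\mathfrak a_{\tilde P}$ is a strictly positive combination of the roots of $\Delta_{\tilde R}$ that vanish on $\mathfrak a_{\tilde P}$;
- $u_P^Q(\xi)=1$ if $(\xi|_{\mathfrak a_{\tilde P}},\alpha)>0$ for all $\alpha\in\Delta_{\tilde P}$ that vanish on $\mathfrak a_{\tilde Q}$.

Langlands' combinatorial lemma, in the form [GKM, Corollary B.2], says
$$\sum_{\tilde R\subset\tilde P\subset\tilde Q}(-1)^{a_{\tilde R}-a_{\tilde P}}\,\hat u_R^P\,u_P^Q=\begin{cases}1&\text{if }R=Q,\\0&\text{otherwise.}\end{cases}$$

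Put $\Psi_{P,\mu}=(-1)^{q(M)}i_{\tilde P}(\delta_P^{1/2}\otimes\Pi_{E_{P,\mu}})$. Theorem B for $\tilde M$ and $\nu^-$, with induction in stages, gives
$$\Psi_{P,\mu}=\sum_{\tilde R\subset\tilde P}(-1)^{a_{\tilde R}-a_{\tilde P}}\sum_{\mu'|_{\mathfrak a_{\tilde P}}=\mu}\hat u_R^P(\mu'+\rho_R)\;i_{\tilde R}(\delta_R^{1/2}\otimes E_{R,\mu'}).$$
By the lemma, for $\kappa\in\mathfrak a_{\tilde Q}^*$,
$$i_{\tilde Q}(\delta_Q^{1/2}\otimes E_{Q,\kappa})=\sum_{\tilde P\subset\tilde Q}\ \sum_{\mu|_{\mathfrak a_{\tilde Q}}=\kappa}u_P^Q(\mu+\rho_P)\,\Psi_{P,\mu}.$$
Substitute this into the definition of $\Theta_\nu$, using (1). The coefficient of $\Psi_{P,\mu}$ is the sum of $(-1)^{|J|}$ over $J_P(\mu)\subset J\subset I_P(\mu)$. This gives C(ii). ∎

## 5. Cohomology with compact support

From now on $F=\mathbb Q$. For any algebraic representation $V$ of $G^+$, let $L_c(f,V)$ be the alternating trace of $f$ on $\varinjlim_U H_c^*(S_U,V)$.

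**Proposition 5.** *With $\gamma$ running over the semisimple $G(\mathbb Q)$-classes in $\tilde G(\mathbb Q)$, and with $I=G_\gamma$,*
$$L_c(f,V)=\sum_\gamma(-1)^{a_I-a_{\tilde G}}\,\frac{\chi(I)}{[G^\gamma(\mathbb Q):I(\mathbb Q)]}\,O_\gamma(f)\operatorname{tr}(\gamma;V).$$
*Only finitely many classes have $\chi(I)O_\gamma(f)\ne0$.*

For $\tilde G=G$ this is due to Franke and Harder (see [GKM, 7.17]). The twisted case is close to [W]. We give a short proof in the generality we need. It uses the self-gluing of the Borel–Serre compactification considered by Borel and Ji [BJ].

*Proof.* We may take $f=1_{UgU}/\operatorname{vol}(U)$ with $U$ neat.

**Step 1: a closed manifold.** Let $\bar X=\bigsqcup_Pe(P)$ be the Borel–Serre partial compactification [BS]. Let $\Delta$ be the set of simple rational roots, and let $\Delta_P\subset\Delta$ index those occurring in $\mathfrak n_P$. A base point of $X$ identifies the corner attached to $P$ with
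$$N_P(\mathbb R)\times X_M\times[0,\infty)^{\Delta_P}.\tag{8}$$
Here $X_M$ is the analogue of $X$ for $M$, and the last coordinates are $y_\alpha=\alpha(a)^{-1}$ for $a\in A_M(\mathbb R)^0$.

Put $\Sigma=\{\pm1\}^\Delta$ and $\Sigma_P=\{\pm1\}^{\Delta_P}$. Let $Y$ be the quotient of $\bar X\times\Sigma$ in which the fibre over a point of $e(P)$ is $\Sigma/\Sigma_P$. It has charts (8), with $[0,\infty)$ replaced by $\mathbb R$.

A change of base point, or the passage from $P$ to a larger parabolic, multiplies each boundary coordinate by a positive analytic function on the boundary face. So $Y$ is an analytic manifold, on which $\Sigma\rtimes G^+(\mathbb Q)$ acts analytically. The quotient
$$Y_U=G(\mathbb Q)\backslash(G(\mathbb A_f)/U\times Y)$$
is a closed manifold.

Every point of $Y_U$ outside the open set $S_U\times\Sigma$ is fixed by one of the standard generators of $\Sigma$. Hence $H_c^*(S_U,V)$ is the isotypic part of $H^*(Y_U,V)$ for the character $\operatorname{sgn}(r)=\prod_\alpha r_\alpha$. Therefore
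$$L_c(f,V)=|\Sigma|^{-1}\sum_{r\in\Sigma}\operatorname{sgn}(r)\operatorname{Lef}(T_r),\tag{9}$$
where $T_r$ is the correspondence on $Y_U$ given by
$$(T_rs)(hU,y)=\sum_{h'U\subset hUgU}s(h'U,ry).$$
Both of its projections are finite coverings. Its fixed point set is
$$G(\mathbb Q)\backslash\{(\gamma,hU,y):\gamma\in\tilde G(\mathbb Q),\ h^{-1}\gamma h\in UgU,\ \gamma y=ry\}.$$
Near such a point, $T_r$ pulls back by $\gamma^{-1}r$ and acts on the coefficients by $\gamma$.

**Step 2: linearization.** Suppose that $y$ lies over $z\in e(P)$. Then $\gamma\in\tilde P(\mathbb Q)$ and $\gamma z=z$. Choose the base point in (8) over $z$. Then $\gamma=ak$, where $k$ is a compact element that fixes the base point and normalizes $P$, and $a\in A_M(\mathbb R)^0$. Here $M$ is the Levi factor determined by the base point.

In particular $\gamma$ is semisimple. Its hyperbolic part is $e^x$, where $x$ is the $\theta$-average of $\log a$.

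In exponential coordinates on $N_P(\mathbb R)$ and $X_M$, the map $\gamma^{-1}r$ is linear and semisimple. It is $\operatorname{Ad}\gamma^{-1}$ on $\mathfrak n_P$, orthogonal on $X_M$, and monomial on $\mathbb R^{\Delta_P}$. On the coordinates belonging to a $\theta$-orbit $o\subset\Delta_P$, its characteristic polynomial is
$$\xi^{|o|}-r_o\,e^{|o|\alpha(x)},\qquad r_o=\prod_{\beta\in o}r_\beta,\quad\alpha\in o.\tag{10}$$

So the fixed point set is clean, and the classical Lefschetz formula applies. Each component contributes its Euler characteristic times $(-1)^e\operatorname{tr}(\gamma;V)$, where $e$ is the number of real eigenvalues $>1$ of the linear map. (This follows from the nondegenerate case by perturbing along a Morse gradient field on the fixed set.)

**Step 3: averaging over $r$.** Write each Euler characteristic as the sum of the compactly supported Euler characteristics $\chi_c$ of the strata lying over the faces $e(P)$.

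Fix $(\gamma,hU,z)$. The pairs $(y,r)$ above it are given by an arbitrary $s\in\Sigma/\Sigma_P$ and an arbitrary $\Sigma_P$-component $r_P$ of $r$. The other component of $r$ must be $\theta(s)/s$, which has sign $1$. So in (9) the point $(\gamma,hU,z)$ has weight
$$|\Sigma_P|^{-1}\sum_{r_P}\operatorname{sgn}(r_P)(-1)^e.$$

This average factors over the orbits $o$. By (10), the factor of $o$ is $-1$ if $\alpha(x)>0$, and $0$ otherwise. If all $\alpha(x)>0$, then $\gamma^{-1}$ contracts $\mathfrak n_P$, so there is no further sign.

The weight is therefore $(-1)^{a_{\tilde M}-a_{\tilde G}}$ if $x$ lies in the open chamber of $\tilde P$, and $0$ otherwise.

**Step 4: the contribution of a class.** Let $\gamma\in\tilde G(\mathbb Q)$ be semisimple, with hyperbolic part $e^x$, and put $I=G_\gamma$. Its fixed points of nonzero weight lie in $e(P)$, where $P$ is the parabolic defined by $x$. The centralizer $M$ of $x$ is the unique $\gamma$-stable Levi factor of $P$, and it contains $G^\gamma$.

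If such points exist, then $P$ is rational. Hence $M$ is rational and $x\in\mathfrak a_{\tilde M}\subset\mathfrak a_I$. So a class with $x\notin\mathfrak a_I$ contributes nothing. For such a class also $\chi(I)=0$, because $x$ is a hyperbolic central element of $\operatorname{Lie}I$.

Suppose $x\in\mathfrak a_I$. Then $P$ and $M$ are rational, $x\in\mathfrak a_{\tilde M}$, and $\gamma$ acts on $X_M$ through its compact part. Since $\gamma$ has no eigenvalue $1$ on $\mathfrak n_P$,
$$e(P)^\gamma=X_M^\gamma=I(\mathbb R)/K_IA_{\tilde M}(\mathbb R)^0,$$
with $K_I$ maximal compact in $I(\mathbb R)$. The points of nonzero weight in the class of $\gamma$ form the free quotient
$$G^\gamma(\mathbb Q)\backslash\bigl(\{hU:h^{-1}\gamma h\in UgU\}\times X_M^\gamma\bigr).$$

Replace $G^\gamma(\mathbb Q)$ by $I(\mathbb Q)$, which multiplies $\chi_c$ by the index. Each $I(\mathbb A_f)$-orbit of cosets $hU$ then gives a principal $\mathfrak a_I/\mathfrak a_{\tilde M}$-bundle over the locally symmetric space of $I$ of level $U_h=I(\mathbb A_f)\cap hUh^{-1}$. Its $\chi_c$ is
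$$(-1)^{a_I-a_{\tilde M}}\chi(I)/\operatorname{vol}(U_h).$$
The sum of $1/\operatorname{vol}(U_h)$ over the orbits is $O_\gamma(f)$. Multiplying by the weight gives the formula. Finiteness follows from the compactness of the fixed point set. ∎

## 6. Proof of Theorem A

Filter the reductive Borel–Serre compactification by its strata. On the stratum of $Q=LN_Q$, the cohomology sheaves of the weighted complex are canonically the local systems attached to $H^i(\mathfrak n_Q,E)_{\ge\nu_Q}$ ([GHM, Proposition 17.2]; see [GKM, 7.5 and 7.14]).

In the limit over $U$, the compactly supported cohomology of this stratum is obtained from that of $L$ by unnormalized induction from $Q(\mathbb A_f)$. Strata that are moved by $\theta$ contribute nothing to the trace of $f$. For the others we apply the formula for the trace of an induced representation. This gives
$$L_\nu(f)=\sum_{\tilde Q\text{ standard}}L_c^{\tilde L}\bigl(\delta_{Q(\mathbb A_f)}^{-1/2}f_{\tilde L},\,E_Q^\nu\bigr).$$

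Apply Proposition 5 and the product formula. With $I=L_\gamma$ we obtain
$$L_\nu(f)=\sum_{(\tilde Q,\tilde L,\gamma)}(-1)^{a_I-a_{\tilde L}}\frac{\chi(I)}{[L^\gamma(\mathbb Q):I(\mathbb Q)]}\,O_\gamma(f_{\tilde L})\,\delta_Q^{1/2}(\gamma)\operatorname{tr}(\gamma;E_Q^\nu).\tag{11}$$
The sum is over $G(\mathbb Q)$-classes of triples with $\gamma\in\tilde L(\mathbb Q)$ semisimple. The stabilizer of a triple is $L^\gamma(\mathbb Q)$. We keep only the triples for which $I/A_I$ has an $\mathbb R$-anisotropic maximal torus.

We now regroup as in [GKM, 7.14]. Given such a triple, let $\tilde M\subset\tilde L$ be the centralizer of $A_I$. Then $M_\gamma=I$ and $A_{\tilde M}=A_I$. So $(\tilde M,\gamma)$ is an elliptic pair, and $D^L_M(\gamma)\ne0$.

Conversely, take an elliptic pair $(\tilde M,\gamma)$ and $\tilde Q\in\mathcal F(\tilde M)$ with $D^L_M(\gamma)\ne0$. Then $L_\gamma=M_\gamma$, and the split centre of this group is $A_{\tilde M}$. So the two constructions are mutually inverse.

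The semisimple orbital integrals of a constant term do not depend on the parabolic used to define it, and they satisfy parabolic descent [MW, Ch. I]. With the product formula, descent gives
$$O_\gamma(f_{\tilde L})=|D^L_M(\gamma)|_{\mathbb A_f}^{-1/2}\,O_\gamma(f_{\tilde M})=|D^L_M(\gamma)|_{\mathbb R}^{1/2}\,O_\gamma(f_{\tilde M}).$$

The orbit of $\tilde Q$ under the stabilizer of $(\tilde M,\gamma)$ has $\iota(\tilde M,\gamma)/[L^\gamma(\mathbb Q):I(\mathbb Q)]$ elements. Hence the terms of (11) belonging to $(\tilde M,\gamma)$ add up to
$$(-1)^{a_{\tilde M}-a_{\tilde G}}\,\frac{\chi(M_\gamma)}{\iota(\tilde M,\gamma)}\,O_\gamma(f_{\tilde M})$$
times the sum (2), formed over $\mathbb Q$. The terms of (2) with $D^L_M(\gamma)=0$ vanish, so they may be included.

It remains to compare (2) over $\mathbb Q$ and over $\mathbb R$. Let $S\subset M_\gamma$ be a maximal $\mathbb R$-torus that is anisotropic modulo $A_{\tilde M}$. The real split component of $\tilde M$ is central in $M_\gamma$. It therefore lies in $S$ and equals $A_{\tilde M}$.

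So the set $\mathcal F(\tilde M)$ and the spaces $\mathfrak a_{\tilde L}$ are the same over both fields. By (1), which holds over either field, the traces are the same too. Finiteness follows from Proposition 5 for $\tilde M$. ∎

For generic $s\in S(\mathbb R)$, the element $\gamma s$ is regular with Levi subspace $\tilde M$. Hence the factor in Theorem A is
$$\Phi_{\tilde M}(\gamma,\Theta_\nu)=\lim_{s\to1}|D^G_M(\gamma s)|^{1/2}\,\Theta_\nu(\gamma s),$$
and it depends only on the character $\Theta_\nu$.

## 7. Proof of Theorem D

By Theorems A and B, we must show that the sum in Theorem D equals $L_{\nu^+}(f)$.

Let $S_{\log}$ be Franke's space of functions on $G(\mathbb Q)A_G(\mathbb R)^0\backslash G(\mathbb A)$ that, with all their derivatives, are square-integrable up to a logarithmic weight.

For $P=MN$ put $\mathfrak a=\mathfrak a_M/\mathfrak a_G$, and let $\mathcal D$ be the space of distributions supported at $0\in i\mathfrak a^*$. Let $\mathcal V_P=\mathcal A_P\otimes\mathcal D$ be the module of derivatives at $\lambda=0$ of the family of induced representations $\mathcal A_{P,\lambda}$. The group $W(M)$ acts on it through the intertwining operators. We use two published theorems.

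**Nair [N, Corollary A].** *There is a natural isomorphism $W^{\nu^+}H^*\cong H(S_{\log})$.*

Our hypothesis on the centre makes the components of $S_U$ locally symmetric spaces of a semisimple group, as in [N]. The isomorphism is built from an inclusion of complexes of forms and Poincaré duality, so it commutes with $\mathcal G$.

**Franke [F, §§4–6, in particular Theorem 13].** *Derivatives of Eisenstein series identify $\bigoplus_{M/\sim}(\mathcal V_P)_{W(M)}$ with the part of $S_{\log}$ having the generalized infinitesimal character of $E^*$. The inclusion of this part in $S_{\log}$ induces an isomorphism on $H$.*

By Shapiro's lemma and the Hochschild–Serre spectral sequence, as in [BW, III.3], $H(\mathcal V_P)$ is finite-dimensional at each level. Indeed, $H^*(\mathfrak a,\mathcal D\otimes\mathbb C_\mu)$ is $\mathbb C$ for $\mu=0$ and is zero otherwise.

The set $\tilde G(\mathbb A)$ preserves the summand of $M$ only if $\tilde W(M)\neq\emptyset$. In that case, by the functional equation of Eisenstein series, each $w\in\tilde W(M)$ gives a lift $R_w$ of its action to $\mathcal V_P$. These lifts differ by the action of $W(M)$. Taking traces on coinvariants gives
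$$L_{\nu^+}(f)=\sum_{M/\sim}\frac1{|W(M)|}\sum_{w\in\tilde W(M)}\operatorname{Lef}(R_w(f);H(\mathcal V_P)).\tag{12}$$

Multiplication by the linear functions of $\lambda$ defines the exact Koszul complex
$$0\to\mathcal A_P\to\mathcal V_P\to\mathcal V_P\otimes\mathfrak a^*\to\mathcal V_P\otimes\Lambda^2\mathfrak a^*\to\cdots.$$
It is equivariant for $R_w\otimes\Lambda w$. Therefore
$$\operatorname{Lef}(R_w(f);H(\mathcal A_P))=\det(1-w;\mathfrak a)\,\operatorname{Lef}(R_w(f);H(\mathcal V_P)).$$
For regular $w$ the determinant is positive. So the regular terms of (12) are the terms in Theorem D.

It remains to show that the other terms vanish. Decompose $\mathcal V_P$ according to the infinitesimal character of the inducing representation of $M$. If the term of $w$ is nonzero, then $w$ fixes one of these characters.

Take $\tau$ preserving $M$, and a $\tau$-stable Borel pair $(B_M,T)$ of $M$ with $T$ defined over $\mathbb R$. Represent the character by a $B_M$-dominant $\Lambda$. Since $\Lambda$ represents the infinitesimal character of $E^*$, it is $G$-regular and lies in $X^*(T)\otimes\mathbb R$.

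The inducing representation is unitary, so $\tau\Lambda=-\bar\Lambda$ is conjugate to $\Lambda$ under the absolute Weyl group of $M$. Both forms are dominant, so $\tau\Lambda=\Lambda$. Likewise, an element of $wM(\mathbb C)$ that normalizes $(B_M,T)$ fixes $\Lambda$.

Thus this element and $\tau$ both preserve the Borel subgroup of $G$ defined by $\Lambda$. They therefore act on $\mathfrak t$ modulo the centre through the diagram automorphisms $\theta$ and $\tau$. Since $\tau=-1$ on $\mathfrak a$, we get $\dim\mathfrak a^w\le d=0$. So $w$ is regular. ∎
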